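\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MCG}{MCG}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof of the embedding theorem for RAAGs in HHGs]{A short proof of the embedding theorem for right-angled Artin groups in hierarchically hyperbolic groups}
\author{Claude}
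\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh and Park proved that large powers of a geometrically irredundant family of fully supported elements of a hierarchically hyperbolic group generate a right-angled Artin group under a commutation condition, and that this subgroup is undistorted under a further bounded-orbit condition. We obtain both conclusions from one short ping-pong argument, played with metric balls in the group. It uses no quasi-axes, no nearest-point projections and no distance formula, and it does not need the bounded-orbit condition. A separate pigeonhole argument shows that the commutation condition always holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{right-angled Artin group} (RAAG) $A(\Gamma)$ of a finite simplicial graph $\Gamma$ has one generator for each vertex and one relation $[v,v']=1$ for each edge $\{v,v'\}$. Such groups tend to appear when one raises finitely many elements to high powers. In mapping class groups this was established by Koberda \cite{Kob12}, and the distortion of the resulting subgroups was studied by Clay--Leininger--Mangahas \cite{CLM12} and Runnels \cite{Run21}. Kim--Koberda \cite{KK13} treated RAAG subgroups of RAAGs.

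Oh and Park \cite{OP25} carried these results over to the \emph{hierarchically hyperbolic groups} (HHGs) of \cite{BHS17,BHS19}. They consider a geometrically irredundant family $f_1,\dots,f_m$ in an HHG $(G,\fS)$, where $f_i$ is fully supported on a domain $U_i$; these terms are recalled in Section~\ref{Sec:Statement}. The \emph{orthogonality graph} of the family has vertices $v_1,\dots,v_m$, with $v_i$ adjacent to $v_j$ exactly when $U_i\perp U_j$. Their main embedding theorem \cite[Theorems~7 and~3.9]{OP25} involves two conditions.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} For some $N>0$, the elements $f_i^N$ and $f_j^N$ commute whenever $U_i\perp U_j$.
\item\label{A2} For some $N_1>0$ and every $i$, the elements of $\langle f_j^{N_1}\mid U_j\perp U_i\rangle$ have uniformly bounded orbits in the hyperbolic space $\cC U_i$.
\end{enumerate}
It says that under \ref{A1} suitable powers of the $f_i$ generate the RAAG of the orthogonality graph, and that this subgroup is undistorted if \ref{A2} also holds. The purpose of this paper is to give a short proof of that theorem directly from the HHG axioms.

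\subsection{Main results and applications}

The new proof makes no use of \ref{A2}, and an independent argument shows that \ref{A1} is automatic. Together they give an unconditional statement.

\begin{maintheorem}\label{Thm:Unconditional}
Let $f_1,\dots,f_m$ be a geometrically irredundant family of fully supported elements of an HHG $(G,\fS)$, with orthogonality graph $\Gamma$. Then there are positive integers $N$ and $D$ such that, for every $d\ge D$, the assignment $v_i\mapsto f_i^{dN}$ defines an injective homomorphism $A(\Gamma)\to G$ with undistorted image.
\end{maintheorem}

This contains the two variants \cite[Theorems~1 and~3]{OP25}, which require structural assumptions on $(G,\fS)$ or rigid support. It also proves the conjecture in \cite[Section~1.3]{OP25}. In mapping class groups, dropping \ref{A2} allows Dehn twists among the generators.

\begin{maincorollary}\label{Cor:MCG}
Let $S$ be an orientable surface of finite type with $\chi(S)<0$. Let $f_1,\dots,f_m\in\MCG(S)$ be pure mapping classes with connected support in the sense of \cite[Section~7.1]{OP25}, no two having a common nonzero power. Then for all large $n$, the subgroup $\langle f_1^n,\dots,f_m^n\rangle$ is undistorted and is isomorphic to the RAAG of the disjointness graph of the supports.
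\end{maincorollary}

This statement is due to Runnels \cite{Run21}. Oh and Park identified gaps in his proof of undistortion and proved it for non-annular supports; see Section~\ref{Sec:Comparison}.

\subsection{The technical embedding theorem}

Here is the form in which we prove the theorem of Oh and Park. Word length is denoted by $|\cdot|$.

\begin{maintheorem}[Main embedding theorem; Theorem~\ref{Thm:Precise}]\label{Thm:Main}
In the setting of Theorem~\ref{Thm:Unconditional}, let $N$ be as in \ref{A1}. There is $\lambda\ge1$ such that, for every large multiple $n$ of $N$, the homomorphism $\phi_n\colon A(\Gamma)\to G$ given by $v_i\mapsto f_i^n$ satisfies
\[
\lambda^{-1}n\,|w|\le|\phi_n(w)|\le\lambda n\,|w|\qquad\text{for all }w\in A(\Gamma).
\]
\end{maintheorem}

The proof in \cite[Sections~4 and~5]{OP25} is the only earlier one that we know of. It first establishes a consistency inequality for nearest-point projections to quasi-axes and deduces injectivity by ping-pong. A second, longer argument gives undistortion. It shows that each syllable of $w$ contributes a large projection to a translated quasi-axis, bounds the overlaps between quasi-axes in a common hyperbolic space, orders them, and adds up their contributions in the distance formula.

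We avoid the second argument by measuring progress in $G$ itself. Cut $w$ into at least $|w|/m$ blocks, each consisting of commuting letters with exponents $\pm1$. To each letter we attach a half-space of $G$, defined by a single inequality between two distances. If a ball misses the repelling half-space of a letter, then a block containing that letter moves it so far into the attracting half-space that its radius can be increased by a fixed amount. Starting from the ball $\{1\}$, we end with a ball about $\phi_n(w)$ whose radius is linear in $|w|$ and which does not contain $1$. This gives injectivity and undistortion at once.

\subsection{Remarks on earlier work}

Several ingredients come from elsewhere. Ping-pong for RAAGs with one attracting and one repelling set for each generator is due to Crisp and Farb; see \cite[Theorem~2.1]{BBM20}. Playing it one commuting block at a time appears in \cite{Kob12}, where the idea is credited to M.~Kapovich. Runnels \cite{Run21} used such blocks to control the error caused by commuting generators, as do Oh and Park. Their blocks consist of whole syllables. Ours consist of single letters, as in the normal form of Cartier and Foata \cite{CF69}, so that the number of blocks is comparable to word length.

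The half-spaces are modeled on the classical ones for Schottky groups. Their disjointness is a qualitative form of the generalized Behrstock inequality used in \cite{Run21,OP25}. Estimating distance by counting nested half-spaces is familiar from cube complexes; see \cite{Zal23} for hierarchically hyperbolic spaces.

\subsection{Outline of the paper}

Section~\ref{Sec:Prelim} lists the standard facts we use and proves the normal form. Section~\ref{Sec:Statement} states the main embedding theorem precisely, and Section~\ref{Sec:Proof} proves it. The remaining sections are not needed for that proof: Section~\ref{Sec:Variant} removes \ref{A1}, and Section~\ref{Sec:Comparison} treats mapping class groups.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Hyperbolic geometry}\label{Subsec:Hyp}

Let $(X,\dist)$ be a geodesic hyperbolic space, not necessarily proper, with basepoint $o$; see \cite[Chapter~III.H]{BH99}. The Gromov product is
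\[
(p\mid q)_o=\tfrac12\bigl(\dist(o,p)+\dist(o,q)-\dist(p,q)\bigr).
\]
It is at most the distance from $o$ to any geodesic joining $p$ to $q$. The definition of the boundary $\partial X$ by sequences therefore gives the following two facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If $q_n\to\xi\in\partial X$ and $(p_n\mid q_n)_o\to\infty$, then $p_n\to\xi$.
\item\label{B2} If $p_n\to\xi\in\partial X$, then any given bounded set is disjoint from all geodesics $[p_n,p_{n'}]$ with $n$ and $n'$ large.
\end{enumerate}

An isometry $f$ is \emph{loxodromic} if $n\mapsto f^no$ is a quasi-isometric embedding of $\Z$. Then $f^no$ and $f^{-n}o$ converge to distinct points of $\partial X$, the \emph{limit points} of $f$. The number $\tau_X(f)=\lim_{n\to\infty}\dist(o,f^no)/n$ is positive, and subadditivity gives $\dist(o,f^no)\ge|n|\,\tau_X(f)$ for all $n\in\Z$.

\subsection{Hierarchically hyperbolic groups}

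We use the same definition of an HHG $(G,\fS)$ as \cite{OP25}, namely that of \cite{BHS19} in the equivariant form of \cite{PS23}. The group $G$ carries a word metric $\dist_G(x,y)=|x^{-1}y|$, with closed balls $B(x,r)$. Each \emph{domain} $U\in\fS$ has a geodesic hyperbolic space $(\cC U,\dist_U)$ and a projection $\pi_U$ from $G$ to $\cC U$. We call $U$ \emph{unbounded} if $\cC U$ is.

Two distinct domains are either properly nested one in the other ($\sqsubsetneq$), orthogonal ($\perp$), or transverse ($\pitchfork$), and no domain is orthogonal to itself. If $U\sqsubsetneq V$ or $U\pitchfork V$, there is a nonempty bounded set $\rho^U_V\subseteq\cC V$. The group acts on $\fS$ with finitely many orbits, preserving the three relations. It also acts by isometries $g\colon\cC U\to\cC(gU)$, compatibly with composition, and
\[
g\pi_U(x)=\pi_{gU}(gx),\qquad g\rho^U_V=\rho^{gU}_{gV}.
\]

In the axioms, $\pi_U(x)$ is a set of uniformly bounded diameter. Choose $o_U\in\pi_U(1)$ for each $U$, and replace $\pi_U(x)$ by its element $x\cdot o_{x^{-1}U}$. This preserves equivariance, so from now on \emph{projections are single-valued}. We suppress $\pi_U$ inside $\dist_U$. Thus $\dist_U$ is a pseudometric on $G$, and $\dist_{gU}(gx,gy)=\dist_U(x,y)$.

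There is a constant $E>0$, bounding the diameters of the sets $\rho^U_V$, such that for all $x,y\in G$:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\dist_U(x,y)\le E\,\dist_G(x,y)$ for every $U$.
\item\label{H2} If $U\pitchfork V$, then $\min\{\dist_U(x,\rho^V_U),\,\dist_V(x,\rho^U_V)\}\le E$.
\item\label{H3} If $U\sqsubsetneq V$ and some geodesic from $\pi_V(x)$ to $\pi_V(y)$ misses the closed $E$-neighborhood of $\rho^U_V$, then $\dist_U(x,y)\le E$.
\end{enumerate}
Here \ref{H1} is the projection axiom, with the additive constant absorbed because $\dist_G$ is integer-valued, and \ref{H2} is consistency for transverse domains. Property \ref{H3} is the bounded geodesic image axiom together with consistency for nested domains at $x$ and at $y$. Four times the constant in the axioms will do for $E$. The proof of the main embedding theorem uses no other axiom.

\subsection{Normal forms in RAAGs}

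Let $\Gamma$ have vertices $v_1,\dots,v_m$. A \emph{letter} is one of the $v_i^{\pm1}$. For letters $s$ and $t$, write $s\perp t$ if their underlying vertices are adjacent. In particular, $s\not\perp s$ and $s\not\perp s^{-1}$. A \emph{block} is a nonempty word $t_1\cdots t_r$ with $t_a\perp t_b$ for all $a\ne b$. A block has at most $m$ letters, and reordering them does not change the element it represents.

\begin{lemma}\label{Lem:NormalForm}
Every nontrivial $w\in A(\Gamma)$ is a product $c_k\cdots c_1$ of $k\ge|w|/m$ blocks in which one can choose a letter $s_j$ from each $c_j$ so that
\[
s_{j+1}\not\perp s_j\quad\text{and}\quad s_{j+1}^{-1}\ne s_j\qquad(1\le j<k).
\]
\end{lemma}

\begin{proof}
Write $w=c_k\cdots c_1$ as a product of blocks with $|w|$ letters in total. This is possible because single letters are blocks, and it forces $k\ge|w|/m$. Among such expressions choose one minimizing $\sum_j j\,|c_j|$.

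If a letter $s$ of $c_{j+1}$ satisfied $s\perp t$ for every letter $t$ of $c_j$, we could move $s$ into $c_j$, discard $c_{j+1}$ if it became empty, and lower the sum. So we can pick any letter $s_k$ of $c_k$, and then successively pick $s_j$ in $c_j$ with $s_{j+1}\not\perp s_j$. If $s_{j+1}^{-1}=s_j$, these two letters cancel after reordering their blocks, and $w$ is spelled with fewer than $|w|$ letters, which is impossible.
\end{proof}

\section{Main embedding theorem}\label{Sec:Statement}

\subsection{Full support and geometric irredundancy}

The following notions are those of \cite[Section~3.1]{OP25}.

\begin{definition}\label{Def:Support}
An element $f\in G$ is \emph{fully supported} on an unbounded domain $U$ if
\begin{enumerate}
\item $f$ fixes $U$ and is loxodromic on $\cC U$, and
\item for each unbounded $V\perp U$, the element $f$ fixes $V$, and the $\langle f\rangle$-orbits in $\cC V$ have diameter bounded by a constant $Q_{f,V}$.
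\end{enumerate}
Elements $f_1,\dots,f_m$, fully supported on $U_1,\dots,U_m$, are \emph{geometrically irredundant} if $f_i$ and $f_j$ have no common limit point in $\partial\cC U_i$ whenever $i\ne j$ and $U_i=U_j$.
\end{definition}

\begin{remark}
In \cite{OP25}, $f$ is also required to be axial, which follows from (1) and \ref{H1}. Geometric irredundancy is phrased there in terms of the set of domains on which $\langle f_i\rangle$ has unbounded projection. That set is $\{U_i\}$, since its members are pairwise orthogonal \cite[Lemma~6.7]{DHS17}, so the two formulations agree.
\end{remark}

\subsection{Precise statement}

\begin{theorem}\label{Thm:Precise}
Let $(G,\fS)$ be an HHG. Let $f_1,\dots,f_m\in G$ be fully supported on $U_1,\dots,U_m$ and geometrically irredundant, with orthogonality graph $\Gamma$. There are constants $D,\lambda\ge1$ with the following property. If $n\ge D$ is an integer such that $f_i^n$ and $f_j^n$ commute whenever $U_i\perp U_j$, then the homomorphism $\phi_n\colon A(\Gamma)\to G$ given by $v_i\mapsto f_i^n$ satisfies
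\[
\lambda^{-1}n\,|w|\le|\phi_n(w)|\le\lambda n\,|w|\qquad\text{for all }w\in A(\Gamma).
\]
In particular, $\phi_n$ is injective and is a quasi-isometric embedding.
\end{theorem}

Under \ref{A1}, every multiple $n\ge D$ of $N$ is allowed. This yields Theorem~\ref{Thm:Main}, and both the embedding part and the undistortion part of \cite[Theorem~3.9]{OP25}.

\section{Proof of Theorem~\ref{Thm:Precise}}\label{Sec:Proof}

For a letter $s=v_i^{\pm1}$, put $f_s=f_i^{\pm1}$ and $U_s=U_i$, and let $\xi_s\in\partial\cC U_s$ be the limit of $\pi_{U_s}(f_s^n)$ as $n\to+\infty$. If $s\ne t$ and $U_s=U_t$, then $\xi_s\ne\xi_t$. For $t=s^{-1}$ this holds because $f_s$ is loxodromic, and otherwise it is geometric irredundancy.

Let $Q\ge0$ bound the constants $Q_{f_j,U_i}$ with $U_i\perp U_j$, and let $\tau=\frac12\min_i\tau_{\cC U_i}(f_i)>0$. Then
\begin{equation}\label{Eq:Translation}
\dist_{U_s}(1,f_s^n)\ge2\tau n\qquad\text{for all letters $s$ and all $n\ge1$.}
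\end{equation}
The ping-pong sets are the half-spaces
\[
X_s=X_s(n)=\bigl\{\,x\in G\ \bigm|\ \dist_{U_s}(x,f_s^n)\le\dist_{U_s}(x,1)+\tau n\,\bigr\}.
\]
By \eqref{Eq:Translation}, none of them contains $1$.

\begin{step}\label{Step:Disjoint}
\emph{For all large $n$, we have $X_s\cap X_t=\emptyset$ whenever $s\ne t$ and $s\not\perp t$.}
\end{step}

Otherwise, as there are finitely many letters, some such pair $s,t$ admits points $x_n\in X_s(n)\cap X_t(n)$ for infinitely many $n$. All limits below are taken along these $n$. Put $U=U_s$ and $V=U_t$. The definition of $X_s$ and \eqref{Eq:Translation} give
\[
\bigl(\pi_U(x_n)\bigm|\pi_U(f_s^n)\bigr)_{\pi_U(1)}\ge\tau n/2,
\]
so $\pi_U(x_n)\to\xi_s$ by \ref{B1}. Likewise $\pi_V(x_n)\to\xi_t$. In particular, both sequences eventually leave every bounded set. Since $U\not\perp V$, there are three cases up to symmetry.
\begin{itemize}
\item If $U=V$, then $\xi_s=\xi_t$, which we excluded above.
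\item If $U\pitchfork V$, then $x_n$ violates \ref{H2} for large $n$.
\item If $U\sqsubsetneq V$, then \ref{B2} and \ref{H3} give $\dist_U(x_n,x_{n'})\le E$ for all large $n$ and $n'$. So $\pi_U(x_n)$ is bounded, a contradiction.
\end{itemize}

\medskip

Choose $D$ so that, for all $n\ge D$, Step~\ref{Step:Disjoint} applies and the integer
\[
R=\lfloor(\tau n-mQ)/E\rfloor
\]
is at least $\tau n/(2E)$. Fix $n\ge D$ as in the theorem, and write $\phi=\phi_n$.

\begin{step}\label{Step:Ping}
\emph{If $c$ is a block containing the letter $s$, and $x\notin X_{s^{-1}}$, then $B(\phi(c)x,R)\subseteq X_s$.}
\end{step}

Put $U=U_s$ and $z=f_s^nx$. The hypothesis on $x$ reads $\dist_U(x,f_s^{-n})>\dist_U(x,1)+\tau n$. Translating by $f_s^n$, which fixes $U$, we get
\[
\dist_U(z,1)>\dist_U(z,f_s^n)+\tau n.
\]
Now $\phi(c)x=uz$, where $u$ is a product of fewer than $m$ elements $f_t^n$ with $t\perp s$. Each of them fixes $U$ and moves every point of $\cC U$ by at most $Q$. So by \ref{H1}, every $y\in B(uz,R)$ satisfies $\dist_U(y,z)\le ER+mQ\le\tau n$. Hence
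\[
\dist_U(y,f_s^n)\le\dist_U(z,f_s^n)+\tau n<\dist_U(z,1)\le\dist_U(y,1)+\tau n,
\]
which shows that $y\in X_s$.

\begin{step}\label{Step:Balls}
\emph{Ping-pong with growing balls.}
\end{step}

Let $w\ne1$, and take $w=c_k\cdots c_1$ and $s_1,\dots,s_k$ from Lemma~\ref{Lem:NormalForm}. Put
\[
B_0=\{1\},\qquad B_j=B\bigl(\phi(c_j\cdots c_1),\,jR\bigr)\quad(1\le j\le k).
\]
Since $\dist_G$ is a left-invariant word metric, $B_j$ is the union of the balls $B(\phi(c_j)x,R)$ over $x\in B_{j-1}$. Therefore
\[
B_{j-1}\cap X_{s_j^{-1}}=\emptyset
\quad\Longrightarrow\quad
B_j\subseteq X_{s_j}
\quad\Longrightarrow\quad
B_j\cap X_{s_{j+1}^{-1}}=\emptyset.
\]
The first implication is Step~\ref{Step:Ping}. The second, for $j<k$, is Step~\ref{Step:Disjoint} applied to the letters $s_j$ and $s_{j+1}^{-1}$. As $B_0$ misses every half-space, induction gives $B_k\subseteq X_{s_k}$. Thus $1\notin B_k$, that is,
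\[
|\phi(w)|>kR\ge\frac{\tau}{2mE}\,n\,|w|.
\]
The upper bound $|\phi(w)|\le n\,|w|\max_i|f_i|$ is immediate, and the theorem follows. \qed

\section{A variant of the main embedding theorem}\label{Sec:Variant}

To prove Theorem~\ref{Thm:Unconditional} it remains to show that \ref{A1} always holds. Oh and Park derive it from the Tits alternative under additional hypotheses \cite[Section~6]{OP25}. We use instead three more standard properties of an HHG.
\begin{enumerate}[label=(H\arabic*),start=4]
\item\label{H4} For each $U$ there is $C_U$ such that $\dist_W(1,\rho^U_W)\le C_U$ whenever $U\pitchfork W$ or $U\sqsubsetneq W$.
\item\label{H5} For each $\kappa$, only finitely many $g\in G$ satisfy $\dist_W(1,g)\le\kappa$ for all $W\in\fS$.
\item\label{H6} A set of domains containing no transverse pair is finite.
\end{enumerate}
Property \ref{H4} follows from the partial realization axiom for $\{U\}$ and \ref{H1}, and \ref{H5} is the uniqueness axiom. Property \ref{H6} follows from Ramsey's theorem, because nested chains and pairwise orthogonal sets have bounded size, by finite complexity and \cite[Lemma~2.1]{BHS19} respectively.

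The next lemma is essentially known; compare \cite[Lemma~6.6]{DHS17}. We include a proof.

\begin{lemma}\label{Lem:Uniform}
If $f$ is fully supported on $U$, then the numbers $\Delta_W=\diam\pi_W(\langle f\rangle)$ are bounded uniformly over all domains $W\ne U$.
\end{lemma}

\begin{proof}
\textbf{Case 1 ($U\pitchfork W$ or $U\sqsubsetneq W$).}
Since $f$ fixes $U$, for every $a\in\Z$ we have $\dist_W(f^a,\rho^U_W)=\dist_{f^{-a}W}(1,\rho^U_{f^{-a}W})\le C_U$. So $\Delta_W\le2C_U+E$.

\smallskip
\noindent\textbf{Case 2 ($W\sqsubsetneq U$).}
By the Morse lemma there is $M$ such that, for all $a\le b$, any geodesic from $\pi_U(f^a)$ to $\pi_U(f^b)$ lies within distance $M$ of $\{\pi_U(f^e)\mid a\le e\le b\}$. Two integers $e$ with $\dist_U(f^e,\rho^W_U)\le M+E$ differ by at most $(2M+3E)/\tau_{\cC U}(f)$. So all such $e$ lie strictly between integers $p$ and $p+L$, where $L>0$ is independent of $W$. By \ref{H3}, each of the sets $\{f^a\mid a\le p\}$ and $\{f^a\mid a\ge p+L\}$ has $\dist_W$-diameter at most $E$. Applying \ref{H1} to the powers in between gives $\Delta_W\le2E+EL|f|$.

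\smallskip
\noindent\textbf{Case 3 ($W\perp U$).}
The bounded spaces $\cC W$ have uniformly bounded diameter, since $\fS$ has finitely many orbits. If $W$ is unbounded, then $f$ fixes $W$ and $\Delta_W\le Q_{f,W}<\infty$. Suppose that two such domains $W,W'$ are transverse. By \ref{H2} we may assume $\dist_W(1,\rho^{W'}_W)\le E$. As $f$ preserves $\rho^{W'}_W$, it follows that $\Delta_W\le3E$. Hence by \ref{H6}, only finitely many unbounded $W\perp U$ have $\Delta_W>3E$.
\end{proof}

\begin{proposition}\label{Prop:Commute}
If $f$ and $g$ are fully supported on orthogonal domains, then some positive power of $f$ commutes with $g$.
\end{proposition}

\begin{proof}
Let $U$ be the support of $f$, let $\Delta$ be the bound from Lemma~\ref{Lem:Uniform}, and put $h_a=f^agf^{-a}$ for $a\in\Z$. The element $g$ fixes $U$ and moves every point of $\cC U$ by at most $Q_{g,U}$. The same is then true of $h_a$, so $\dist_U(1,h_a)\le Q_{g,U}$. If $W\ne U$, then also $W'=(f^ag)^{-1}W\ne U$, and
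\[
\dist_W(1,h_a)\le\dist_W(1,f^a)+\dist_W(f^a,f^ag)+\dist_{W'}(1,f^{-a})\le2\Delta+E|g|.
\]
By \ref{H5}, the $h_a$ take finitely many values. So $h_a=h_b$ for some $a>b$, and $f^{a-b}$ commutes with $g$.
\end{proof}

In the terminology of \cite{OP25}, every HHG has the \emph{weak commutativity property}. In particular, the second part of \cite[Question~1]{OP25} has a positive answer.

\begin{proof}[Proof of Theorem~\ref{Thm:Unconditional}]
Apply Proposition~\ref{Prop:Commute} to each pair $f_i,f_j$ with $U_i\perp U_j$, and let $N$ be a positive common multiple of the resulting exponents. Then Theorem~\ref{Thm:Precise} applies to $n=dN$ for all $d\ge D$.
\end{proof}

\section{Comparison to known results}\label{Sec:Comparison}

Give $\MCG(S)$ its standard HHG structure \cite[Theorem~11.1]{BHS19}, in which the domains are essential subsurfaces and orthogonality is disjointness. Following \cite[Section~7.1]{OP25}, a \emph{pure mapping class with connected support} is either a nonzero power of a Dehn twist, or a pseudo-Anosov class of a connected essential subsurface with no twisting about its boundary. It is checked there that such a class is fully supported on its supporting subsurface, and that a family of them is geometrically irredundant exactly when no two members have a common nonzero power. We use this translation only for the following application.

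\begin{proof}[Proof of Corollary~\ref{Cor:MCG}]
Mapping classes with disjoint supports commute, so Theorem~\ref{Thm:Precise} applies to every $n\ge D$.
\end{proof}

\begin{remark}
The isomorphism in Corollary~\ref{Cor:MCG} is Koberda's theorem \cite{Kob12}. Undistortion was proved in \cite{CLM12} for non-annular, pairwise non-nested supports, and in \cite{OP25} for all non-annular supports. The obstacle in the annular case is described in \cite[Remark~7.4]{OP25}. By an example of Mousley \cite{Mou18}, a product of twists about curves disjoint from a curve $\eta$ can be loxodromic on the annular curve graph of $\eta$, so \ref{A2} can fail.

This does not affect the proof in Section~\ref{Sec:Proof}. There, a space $\cC U_s$ is examined only across a single block, where the other letters cause an error of at most $mQ$. The information passed from one block to the next is a ball in $G$, so these errors do not accumulate.
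\end{remark}

\begin{thebibliography}{BBM20}

\bibitem[BBM20]{BBM20}
J.~Belk, C.~Bleak and F.~Matucci, \emph{Embedding right-angled Artin groups into Brin--Thompson groups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 225--229.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BHS17]{BHS17}
J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups}, Geom. Topol. \textbf{21} (2017), 1731--1804.

\bibitem[BHS19]{BHS19}
J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. \textbf{299} (2019), 257--338.

\bibitem[CF69]{CF69}
P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

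\bibitem[CLM12]{CLM12}
M.~T. Clay, C.~J. Leininger and J.~Mangahas, \emph{The geometry of right-angled Artin subgroups of mapping class groups}, Groups Geom. Dyn. \textbf{6} (2012), 249--278.

\bibitem[DHS17]{DHS17}
M.~G. Durham, M.~F. Hagen and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017), 3659--3758.

\bibitem[KK13]{KK13}
S.-h. Kim and T.~Koberda, \emph{Embedability between right-angled Artin groups}, Geom. Topol. \textbf{17} (2013), 493--530.

\bibitem[Kob12]{Kob12}
T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.

\bibitem[Mou18]{Mou18}
S.~C. Mousley, \emph{Nonexistence of boundary maps for some hierarchically hyperbolic spaces}, Algebr. Geom. Topol. \textbf{18} (2018), 409--439.

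\bibitem[OP25]{OP25}
S.~Oh and J.~Park, \emph{Embeddability of right-angled Artin groups into hierarchically hyperbolic groups}, arXiv:2509.02454.

\bibitem[PS23]{PS23}
H.~Petyt and D.~Spriano, \emph{Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. \textbf{17} (2023), 479--500.

\bibitem[Run21]{Run21}
I.~Runnels, \emph{Effective generation of right-angled Artin groups in mapping class groups}, Geom. Dedicata \textbf{214} (2021), 277--294.

\bibitem[Zal23]{Zal23}
A.~Zalloum, \emph{Injectivity, cubical approximations and equivariant wall structures beyond CAT(0) cube complexes}, arXiv:2305.02951.

\end{thebibliography}

\end{document}
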